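\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cat}{\mathcal}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Barc}{\mathrm{Bar}}
\newcommand{\Cobar}{\mathrm{Cobar}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\unity}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cotensor}{\mathbin{\Box}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}~}
\DeclareMathOperator*{\colim}{colim}

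\begin{document}
\setcounter{section}{-1}

\title[Koszul duality by a self-dual argument]{Koszul duality for
filtered $E_n$-algebras by a self-dual argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matsuoka's theorem that the iterated bar and
cobar constructions are inverse equivalences between positive augmented
$E_n$-algebras and copositive augmented $E_n$-coalgebras in a suitably
complete filtered symmetric monoidal stable infinity $1$-category.
Of the filtration, we retain only a structure which passes to the
opposite category.
The theorem then rests on one estimate for the bar construction, and on
the vanishing of an exact functor which kills trivial modules.
\end{abstract}

\maketitle

\section{Introduction}
\setcounter{subsubsection}{-1}
\setcounter{equation}{-1}

\subsubsection{}

The bar construction takes an augmented associative algebra $A$ to an
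augmented coalgebra $A^!=\unity\otimes_A\unity$, and the cobar
construction $C\mapsto C^!$ goes the other way.
An $E_n$-algebra has $n$ commuting multiplications, so the bar
construction can be applied to it $n$ times.
The outcome is an $E_n$-coalgebra, its \emph{Koszul dual}.
This procedure usually loses information.
Matsuoka proved that it loses none if the ambient category is complete
for a filtration, and the augmentation ideal is positively filtered
\cite[Theorem 0.0]{matsuoka}.

\begin{theorem}[Matsuoka; Theorem \ref{thm:main} below]\label{thm:intro}
Let $\A$ be a symmetric monoidal stable infinity $1$-category with a
compatible, complete and sound filtration, in which sequential limits
are uniformly bounded.
For every $n\ge0$, the iterated bar and cobar constructions are inverse
equivalences
\[
\Alg_{E_n}(\A)_+\simeq\Coalg_{E_n}(\A)_+
\]
between positive augmented $E_n$-algebras and copositive augmented
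$E_n$-coalgebras.
\end{theorem}

The hypotheses are spelled out in Section \ref{sec:hypotheses}.
They include neither presentability of $\A$, nor preservation of any
infinite colimits by the tensor product.
Our purpose is to give a simpler proof in this same generality.
We do not treat the second theorem of \cite{matsuoka}, on higher Morita
categories.

\subsubsection{}

The proof has two ingredients.

The first is a symmetry.
The opposite of a monoidal filtered category is not, in general, again
one, and algebras and coalgebras are handled separately in
\cite{matsuoka}.
However, we need to know of the filtration $(\A_{\ge r})_r$ little more
than that Cauchy sequences converge.
This remains true in $\A^\op$ for the \emph{same} subcategories, so half
of the theorem implies the other half.

The second is the following argument for that half.
Let $\alpha\colon A\to C^!$ and $\beta\colon A^!\to C$ be adjoint maps,
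and suppose that $\beta$ is an equivalence.
The cofibre of $\alpha$ is the value at $A$ of an exact functor $\Phi$
on $A$-modules, which kills trivial modules.
Replacing a module $M$ by the fibre of $M\to M\otimes_A\unity$ therefore
does not change $\Phi(M)$, while it moves $M$ deeper into the
filtration.
Hence $\Phi(A)$ is infinitely deep, and so is zero.

\subsubsection{}

Let us compare this with earlier work.
The proof in \cite{matsuoka} establishes associativity of relative
tensor products and of cotensor products, an interchange of the two,
and conservativity of the duality functors on modules and on comodules.
It then adapts these arguments to the unstable category of
$E_n$-algebras.
We need none of these steps.
For graded objects there are proofs by Krause
\cite[Proposition B.4]{krause} and Burklund
\cite[Appendix A]{burklund}, which go through a computation for free
algebras; see also Randal-Williams \cite{rw}.
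We make no such computation.

The closest argument is the proof of bar--cobar duality for operads
outlined by Heuts \cite[Theorem 3.4]{heuts}, who attributes its essence
to Ching \cite{ching}; see also Blans and Blom \cite[Theorem 4.2.4]{bb}.
The idea of testing on trivial modules is taken from there.
That argument truncates by arity, uses that the layers are trivial
modules, and passes to the limit of the truncations.
Ours truncates no module.
The modules it produces are the powers of the augmentation ideal, which
also appear in \cite{matsuoka}, but only their depth matters to us.
The language of metrics and Cauchy sequences is adapted from Neeman
\cite{neeman}, and Proposition \ref{prop:key} is modelled on the
fundamental theorem of twisting morphisms \cite[Theorem 2.3.1]{lv}.
What we add is the self-dual setting, and the resulting reduction of
Theorem \ref{thm:intro} to the one argument above.

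\subsection*{Outline}
\textbf{Section \ref{sec:terminology}} fixes conventions and lists the
general facts which we quote.
In \textbf{Section \ref{sec:filtered}}, we extract the self-dual
structure from a filtration.
\textbf{Section \ref{sec:bar}} contains the estimate.
In \textbf{Section \ref{sec:koszul}}, we recall the definition of the
Koszul duals and prove the theorem.
No result of \cite{matsuoka} is used.

\section{Terminology and notations}
\label{sec:terminology}
\setcounter{subsubsection}{-1}
\setcounter{equation}{-1}

\subsubsection{}

From now on, \textbf{category} means infinity $1$-category, and all
algebraic structures are homotopy coherent.
The letter $\A$ denotes a symmetric monoidal stable category whose
tensor product is exact in each variable.

We write $\Alg(\cat C)$ and $\Coalg(\cat C)$ for the associative
algebras and coalgebras in a monoidal category $\cat C$.
We write $\Alg_{E_n}=\Alg_{E_n}(\A)$ for the category of
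\emph{augmented} $E_n$-algebras in $\A$, and put
$\Coalg_{E_n}=\Alg_{E_n}(\A^\op)^\op$.
Both are symmetric monoidal, with unit a zero object, and with a
conservative symmetric monoidal forgetful functor to $\A$.
They coincide for $n=0$, and additivity \cite[Section 5.1.2]{ha} gives
\[
\Alg_{E_{n+1}}=\Alg(\Alg_{E_n}),\qquad
\Coalg_{E_{n+1}}=\Coalg(\Coalg_{E_n}).
\]
An object of either category splits in $\A$ as $\unity\oplus I$, and we
call $I$ its \textbf{ideal}.

\subsubsection{}

We shall use the following general facts, and their duals.

\begin{itemize}
\item[(G0)]
A simplicial object of a stable category has skeleta
$S_0\to S_1\to\cdots$, which are preserved by exact functors.
The cofibre $S_k/S_{k-1}$ is the $k$-fold suspension of the $k$-th
normalized term, and a colimit of the $S_k$ is the same as a geometric
realization \cite[Section 1.2.4]{ha}.

\item[(G1)]
The forgetful functors from modules and from $E_n$-algebras create
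limits \cite[Sections 3.2.2, 4.2.3]{ha}.
The latter functor also creates the realization of a simplicial algebra,
if the underlying realization exists and is preserved by
$X\mapsto X^{\otimes k}$ for all $k$.
(Algebras are sections of an op-fibration.
The hypothesis says that transport preserves the fibrewise colimits.
These are then relative colimits \cite[Proposition 4.3.1.10]{htt}, so
they form a colimit of sections \cite[Lemma 3.2.2.9]{ha}, which is again
an algebra.)
Augmentations do not affect realizations or totalizations, since the
simplex category is weakly contractible.

\item[(G2)]
Let $T$ be an object of a category left tensored over $\cat C$.
If $E\in\cat C$ represents $X\mapsto\Map(X\otimes T,T)$, then $E$ is an
algebra acting on $T$, and $\Map_{\Alg(\cat C)}(A,E)$ is naturally the
space of $A$-module structures on $T$ \cite[Section 4.7.1]{ha}.
\end{itemize}

\subsubsection{}

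Let $A$ be an augmented algebra in a monoidal category.
We write $M\otimes_AT$ for the realization of
$M\otimes A^{\otimes\bullet}\otimes T$ if it exists, and $\cotensor_C$
for the dual totalization over an augmented coalgebra $C$.
A module or comodule is \textbf{trivial} if its structure is induced by
the augmentation.

The bar resolution of a module is split on underlying objects, so it
always presents the module as a colimit of free modules.
Mapping it to a trivial module $X$ gives the first of the equivalences
\begin{equation}\label{eq:trivial}
\Map_A(M,X)\simeq\Map(M\otimes_A\unity,X),\qquad
\Map_C(X,N)\simeq\Map(X,N\cotensor_C\unity).
\end{equation}
The second, in which $X$ is a trivial comodule, is dual.
They hold whenever the realization or totalization in question exists.
They hold equally for left modules, and for modules in a tensored
category.

\section{Filtered stable category}
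\label{sec:filtered}
\setcounter{subsection}{-1}
\setcounter{equation}{-1}

\subsection{The hypotheses}
\label{sec:hypotheses}

Theorem \ref{thm:intro} assumes the following.

\begin{itemize}
\item[(F0)] (\textbf{Filtration}.)
For each integer $r$, there are a coreflective full subcategory
$\A_{\ge r}\supset\A_{\ge r+1}$ and a reflective full subcategory
$\A^{<r}$ of $\A$.
Mapping spaces from $\A_{\ge r}$ to $\A^{<r}$ are contractible, and the
counit and unit form a fibre sequence $X_{\ge r}\to X\to X^{<r}$.

\item[(F1)] (\textbf{Compatibility}.)
$\unity\in\A_{\ge0}$ and
$\A_{\ge r}\otimes\A_{\ge s}\subset\A_{\ge r+s}$.

\item[(F2)] (\textbf{Completeness}.)
Sequential limits exist, and $X\to\lim_rX^{<r}$ is an equivalence for
every $X$.

\item[(F3)] (\textbf{Uniform boundedness}.)
There is an integer $d$ such that, for all $r$, the limit of an inverse
sequence in $\A_{\ge r}$ lies in $\A_{\ge r+d}$.

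\item[(F4)] (\textbf{Soundness}.)
There is an integer $\omega$ such that
$\Omega\A_{\ge r}\subset\A_{\ge r+\omega}$ and
$\Sigma\A_{\ge r}\subset\A_{\ge r-\omega}$ for all $r$.
\end{itemize}

In \cite{matsuoka}, (F4) is introduced as the condition that looping
translates the filtration, and is invoked under that name in the proof
of the theorem.

By (F0), $\A_{\ge r}$ consists exactly of the objects with contractible
mapping spaces to all objects of $\A^{<r}$.
It is therefore closed under extensions and suspension, and a map with
fibre in $\A_{\ge r}$ is inverted by $(\;)^{<r}$.
If (F4) holds with $\omega>0$, it follows that it also holds with $0$.
We shall thus take $\omega\le0$.

An augmented $E_n$-algebra is \textbf{positive} if its ideal lies in
$\A_{\ge1}$.
An augmented $E_n$-coalgebra is \textbf{copositive} if its ideal $J$
lies in $\A_{\ge1-n\omega}$.
(In \cite{matsuoka}, one may use here any integer satisfying the first
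inclusion of (F4).
The notion is the same, since that condition implies
$\Omega^nJ\in\A_{\ge1}$, and hence ours.)

\subsection{Complete metrics}

Given a decreasing sequence of full subcategories $\A_{\ge r}$, closed
under equivalence, call an object \textbf{bounded below} if it lies in
one of them.
Call a sequence of objects \textbf{null} if each $\A_{\ge r}$ contains
all but finitely many of its terms.
Call a direct or inverse sequence \textbf{Cauchy} if the cofibres of its
successive maps form a null sequence.

\begin{definition}
Let $w$ be an integer, of either sign.
The subcategories $\A_{\ge r}$ form a \textbf{complete metric of weight
$w$} if the following hold.
\begin{itemize}
\item[(M0)] Each $\A_{\ge r}$ is closed under extensions,
$\Sigma\A_{\ge r}=\A_{\ge r+w}$, and $\bigcap_r\A_{\ge r}$ consists of
the zero objects.
\item[(M1)] $\unity\in\A_{\ge0}$ and
$\A_{\ge r}\otimes\A_{\ge s}\subset\A_{\ge r+s}$.
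\item[(M2)] Every Cauchy direct sequence $(X_k)$ has a colimit $X$, and
the cofibres of the maps $X_k\to X$ form a null sequence.
\item[(M3)] Every Cauchy inverse sequence $(X_k)$ has a limit $X$, and
the fibres of the maps $X\to X_k$ form a null sequence.
\end{itemize}
\end{definition}

By (M0), null sequences are closed under extensions, $\Sigma$ and
$\Omega$, so it does not matter whether we test fibres or cofibres.
The definition is thus \emph{self-dual}: the same subcategories form a
complete metric of weight $-w$ on $\A^\op$.

\begin{remark}\label{rem:colimit}
Any cocone $(X_k\to X)_k$ whose cofibres form a null sequence is a
colimit.
Indeed, the sequence $X/X_k$ is Cauchy.
By (M2), it has a colimit which lies in every $\A_{\ge r}$, and hence is
zero.
\end{remark}

\begin{proposition}\label{prop:metric}
Under \textup{(F0)--(F4)}, the subcategories $\A_{\ge r}$ form a
complete metric of weight $-\omega$.
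\end{proposition}
\begin{proof}
We have seen closure under extensions.
The rest of (M0) follows from (F4) and (F2), and (M1) is (F1).

Let $(X_k)$ be a Cauchy sequence of either kind, and let $s$ be an
integer.
For all large $k$, and all $l\ge k$, the map between $X_k$ and $X_l$ has
fibre in $\A_{\ge s}$.
For an inverse sequence, (F3) then puts the fibre of
$\lim_lX_l\to X_k$ in $\A_{\ge s+d}$.
This proves (M3).

For a direct sequence, $(X_l^{<r})_l$ is eventually constant for each
$r$.
Let $Y_r$ be its colimit, and put $X=\lim_rY_r$, which receives a cocone
from the sequence.
Take $k$ as above, and $r\ge s$.
The map $X_k\to Y_r$ is the composite $X_k\to X_l\to X_l^{<r}$ for large
$l$, so its fibre lies in $\A_{\ge s}$.
By (F3), the fibre of $X_k\to X$ lies in $\A_{\ge s+d}$.
These fibres therefore form a null sequence.
Consequently $\Map(X,Z)\to\lim_k\Map(X_k,Z)$ is an equivalence for $Z$
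in any $\A^{<r}$, and then for all $Z$ by (F2).
This proves (M2).
\end{proof}

\section{Convergence of the bar construction}
\label{sec:bar}
\setcounter{subsubsection}{-1}
\setcounter{equation}{-1}

\subsubsection{}

From here on, we assume only that $\A$ has a complete metric of weight
$w$.
We fix integers
\[
a\ge1,\qquad c\ge1,\qquad\text{with}\quad c=a+w.
\]
Passage to $\A^\op$ exchanges $a$ and $c$.

\begin{lemma}\label{lem:estimate}
Let $A$ be an augmented associative algebra in $\A$ with ideal
$I\in\A_{\ge a}$, and let $M$ be a right $A$-module lying in
$\A_{\ge r}$.
Then the realization $M\otimes_A\unity$ exists, lies in $\A_{\ge r}$,
and is preserved by tensoring with any bounded below object.
The map $M\to M\otimes_A\unity$ has cofibre in $\A_{\ge r+c}$, and
fibre in $\A_{\ge r+a}$.
\end{lemma}
\begin{proof}
The degeneracies of $M\otimes A^{\otimes\bullet}$ insert units, so the
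normalized terms are $M\otimes I^{\otimes k}$.
By (G0), the skeleta satisfy $S_0=M$ and
\[
S_k/S_{k-1}\simeq M\otimes(\Sigma I)^{\otimes k}\in\A_{\ge r+kc}.
\]
As $c\ge1$, they form a Cauchy sequence.
Its colimit $S$ is the realization, and the sequence $S/S_k$ is null.
It stays null after tensoring with a bounded below object, so Remark
\ref{rem:colimit} gives the preservation.
Taking $k$ large exhibits $S/S_0$ as a finite extension of objects of
$\A_{\ge r+c}$.
Hence $S/S_0\in\A_{\ge r+c}$, from which $S\in\A_{\ge r}$ and
$\Omega(S/S_0)\in\A_{\ge r+a}$ follow.
\end{proof}

\subsubsection{}

Let $\cat C$ be $\Alg_{E_n}$ or $\Coalg_{E_n}$.
For $r\ge1$, let $\cat C^{\ge r}$ be the full subcategory of objects
whose ideal lies in $\A_{\ge r}$.
It is a symmetric monoidal subcategory, since the ideal of a tensor
product has the form $I\oplus I'\oplus(I\otimes I')$.

\begin{corollary}\label{cor:bar}
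For $A\in\Alg(\cat C^{\ge a})$, the realization
$\unity\otimes_A\unity=|A^{\otimes\bullet}|$ exists in $\cat C$, is
preserved by the forgetful functor to $\A$, and lies in
$\cat C^{\ge c}$.
For two such algebras, the map
$|(A\otimes B)^{\otimes\bullet}|\to
|A^{\otimes\bullet}|\otimes|B^{\otimes\bullet}|$ is an equivalence.
\end{corollary}
\begin{proof}
In $\A$, cofinality of the diagonal and two applications of Lemma
\ref{lem:estimate} give
\[
|(A\otimes B)^{\otimes\bullet}|
\simeq\colim_p\colim_qA^{\otimes p}\otimes B^{\otimes q}
\simeq|A^{\otimes\bullet}|\otimes|B^{\otimes\bullet}|.
\]
In particular, all tensor powers preserve the realization of
$A^{\otimes\bullet}$, so it lifts to $\cat C$ by (G1) or its dual.
Its ideal lies in $\A_{\ge c}$ by the case $M=\unity$ of the lemma.
\end{proof}

\section{Koszul duality}
\label{sec:koszul}
\setcounter{subsection}{-1}
\setcounter{equation}{-1}

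\subsection{The Koszul duals}
\label{sec:duals}
\setcounter{subsubsection}{-1}

We recall the definitions, in the form used in
\cite[Sections 4.1, 4.3]{matsuoka}.
They are formal, and make no reference to a metric.
For other accounts of the bar--cobar adjunction, see
\cite[Section 5.2.2]{ha}, \cite[Section 3.4]{bcn} and
\cite[Section 4.1]{bb}.

\subsubsection{}

Let $A$ be an algebra and $C$ a coalgebra in a monoidal category
$\cat C$.
An \textbf{$A$--$C$-bimodule} $T$ is a left $A$-module in right
$C$-comodules, or equivalently, a right $C$-comodule in left
$A$-modules.

To see that these agree, recall that an algebra together with a module
in a left tensored category $\cat M$ is an object of the lax limit of
the simplicial category $[p]\mapsto\cat C^p\times\cat M$, certain of
whose structure maps are required to be invertible
\cite[Section 4.2.2]{ha}.
Comodules are described likewise by an op-lax limit.
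Lax and op-lax limits are weighted limits \cite[Section 7]{ghn}, and so
commute with each other.
Take the lax limit in $p$ and the op-lax limit in $q$ of
$\cat C^p\times\cat C\times\cat C^q$, and impose both invertibility
conditions.
This gives a category of triples $(A,T,C)$, and the two orders of taking
the limits give the two descriptions of $T$.
The construction is functorial in $\cat C$ and preserves products.
Restriction of scalars and its dual make bimodules contravariant in $A$
and covariant in $C$.

\subsubsection{}

Suppose now that $\unity$ is a zero object of $\cat C$, so that its only
module and comodule structures are the trivial ones.
A \textbf{twisting} from $A$ to $C$ is an $A$--$C$-bimodule with
underlying object $\unity$.
Twistings form a space $\Tw(A,C)$, which is both the space of
$A$-actions on the comodule $\unity$, and the space of $C$-coactions on
the module $\unity$.

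By \eqref{eq:trivial}, (G2) and its dual, the objects
$C^!=\unity\cotensor_C\unity$ and $A^!=\unity\otimes_A\unity$, when they
exist, are an algebra and a coalgebra such that
\begin{equation}\label{eq:adjunction}
\Map_{\Alg(\cat C)}(A,C^!)\simeq\Tw(A,C)
\simeq\Map_{\Coalg(\cat C)}(A^!,C).
\end{equation}
These are the \textbf{Koszul duals}.
A twisting $T$ thus determines maps
\[
\alpha_T\colon A\longrightarrow C^!,\qquad
\beta_T\colon A^!\longrightarrow C.
\]
On underlying objects, they correspond under \eqref{eq:trivial} to the
action $A\otimes T\to T$ and the coaction $T\to T\otimes C$.
This description makes sense in any monoidal category, for augmented
$A$ and $C$, and a bimodule identified with $\unity$ as a module and as
a comodule.
It is preserved by every monoidal functor which preserves the
totalization, respectively the realization, involved.

\subsubsection{}

Let $\cat T(\cat C)$ be the category of triples $(A,T,C)$ with $T$ a
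twisting.
If $\cat C$ is symmetric monoidal, then so are $\cat T(\cat C)$ and its
projections to $\Alg(\cat C)$ and $\Coalg(\cat C)$.
Where they exist, the universal twistings give a left adjoint to the
first projection, and a right adjoint to the second.
This makes $A\mapsto A^!$ op-lax, and $C\mapsto C^!$ lax symmetric
monoidal.

The \textbf{iterated bar construction} is defined, where the
realizations exist, by letting $\Barc_0$ be the identity, and
$\Barc_{n+1}$ the op-lax symmetric monoidal composite
\[
\Alg(\Alg_{E_n})\xrightarrow{\;(\;)^!\;}\Coalg(\Alg_{E_n})
\xrightarrow{\;\Coalg(\Barc_n)\;}\Coalg(\Coalg_{E_n}).
\]
The \textbf{iterated cobar construction} $\Cobar_n$ is the same
construction in $\A^\op$.

\subsection{Koszul completeness}

Let $\cat C$ again be $\Alg_{E_n}$ or $\Coalg_{E_n}$.
By Corollary \ref{cor:bar} and its dual, the Koszul duals exist on
$\Alg(\cat C^{\ge a})$ and $\Coalg(\cat C^{\ge c})$, and take each of
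these categories to the other.

\begin{proposition}\label{prop:key}
Let $T$ be a twisting from $A\in\Alg(\cat C^{\ge a})$ to
$C\in\Coalg(\cat C^{\ge c})$.
Then $\alpha_T$ is an equivalence if and only if $\beta_T$ is.
\end{proposition}
\begin{proof}
Passing to $\A^\op$, and exchanging left and right, exchanges $\alpha_T$
and $\beta_T$.
It thus suffices to assume that $\beta_T$ is an equivalence, and to
prove that $\alpha_T$ is one.
The forgetful functor $\cat C\to\A$ is conservative, and preserves the
descriptions of both maps by Corollary \ref{cor:bar} and its dual.
We may therefore regard $A$, $T$ and $C$ as lying in $\A$.
All modules and comodules below are in $\A$, and bounded below.
They form stable categories.

\step{0}
For a right $A$-module $M$, form the right $C$-comodule $M\otimes_AT$.
It exists, with underlying object $M\otimes_A\unity$, by Lemma
\ref{lem:estimate} and the dual of (G1).
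The comodule $M\otimes T$ is trivial, so by \eqref{eq:trivial}, the map
$M\otimes T\to M\otimes_AT$ corresponds to a map
\[
u_M\colon M\longrightarrow(M\otimes_AT)\cotensor_C\unity
\]
in $\A$.
This is a natural map between exact functors of $M$, so its cofibre
$\Phi(M)$ is exact in $M$.
For $M=A$, we started from the action $A\otimes T\to T$, so
$u_A=\alpha_T$.
If $M\in\A_{\ge r}$, then the target of $u_M$ lies in $\A_{\ge r}$ by
Lemma \ref{lem:estimate} and its dual.
Hence $\Phi$ takes null sequences to null sequences.

\step{1}
We claim that $\Phi$ kills every trivial module $X$.
The coaction $\delta\colon T\to T\otimes C$ is a map of bimodules, whose
target is cofree on the $A$-module underlying $T$.
That module is $\unity$, so the target is the comodule $C$ with trivial
$A$-action.
By \eqref{eq:trivial}, $\delta$ factors through a map of comodules
$\unity\otimes_AT\to C$.
The underlying map of the latter is $\beta_T$, so it is an equivalence.
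Using Lemma \ref{lem:estimate}, we obtain
\[
X\otimes_AT\simeq X\otimes(\unity\otimes_AT)\simeq X\otimes C,
\]
and $u_X$ corresponds to $X\otimes\delta$.
For $Y\in\A$, composition with $u_X$ is therefore the first map in
\[
\Map(Y,X)\longrightarrow\Map_C(Y\otimes T,X\otimes C)
\longrightarrow\Map(Y,X),
\]
where the second is composition with the counit of $C$.
The second map is an equivalence since $X\otimes C$ is cofree, and the
composite is the identity.
So $u_X$ is an equivalence.

\step{2}
Put $M_0=A$, and let $M_{k+1}$ be the fibre of the universal map
$M_k\to M_k\otimes_A\unity$ to a trivial module.
By Step 1, $\Phi(M_{k+1})\simeq\Phi(M_k)$.
By Lemma \ref{lem:estimate}, $M_k\in\A_{\ge ka}$, so the sequence
$\Phi(M_k)$ is null by Step 0.
Thus $\Phi(A)$ lies in every $\A_{\ge r}$, and is zero.
This says that $\alpha_T$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:one-step}
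The Koszul duals are inverse symmetric monoidal equivalences
\[
\Alg(\cat C^{\ge a})\simeq\Coalg(\cat C^{\ge c}).
\]
\end{corollary}
\begin{proof}
Let $\cat K\subset\cat T(\cat C)$ be the full subcategory of the
twistings which satisfy the hypothesis and the equivalent conditions of
Proposition \ref{prop:key}.
By \eqref{eq:adjunction}, an object of $\cat K$ amounts to
$A\in\Alg(\cat C^{\ge a})$ together with an equivalence out of $A^!$.
It equally amounts to $C\in\Coalg(\cat C^{\ge c})$ together with an
equivalence into $C^!$.
So both projections
\[
\Alg(\cat C^{\ge a})\longleftarrow\cat K
\longrightarrow\Coalg(\cat C^{\ge c})
\]
are equivalences, with inverses given by the universal twistings.
The subcategory $\cat K$ contains the unit.
It is closed under the tensor product, since Corollary \ref{cor:bar}
identifies $\beta_{T\otimes T'}$ with $\beta_T\otimes\beta_{T'}$.
The projections are therefore symmetric monoidal equivalences.
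\end{proof}

\subsection{Koszul duality for $E_n$-algebras}

It remains to iterate.

\begin{theorem}\label{thm:main}
Let $\A$ have a complete metric of weight $w$.
Let $n\ge0$ and $a$ be integers with $a\ge1$ and $a+nw\ge1$.
Then $\Barc_n$ and $\Cobar_n$ are defined on the following categories,
and are inverse symmetric monoidal equivalences
\[
\Alg_{E_n}^{\ge a}\simeq\Coalg_{E_n}^{\ge a+nw}.
\]
In particular, under \textup{(F0)--(F4)}, they are inverse equivalences
between positive augmented $E_n$-algebras and copositive augmented
$E_n$-coalgebras.
\end{theorem}
\begin{proof}
For $n=0$, both functors are the identity.
Assume the first assertion for $n$, and let $a\ge1$ and
$a+(n+1)w\ge1$.
Then $a+jw\ge1$ for $0\le j\le n+1$.
Consider the square
\[
\begin{tikzcd}[column sep=large]
\Alg\bigl(\Alg_{E_n}^{\ge a}\bigr)
  \arrow[r,"{(\;)^!}"]\arrow[d,"{\Alg(\Barc_n)}"']
&\Coalg\bigl(\Alg_{E_n}^{\ge a+w}\bigr)
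  \arrow[d,"{\Coalg(\Barc_n)}"]\\
\Alg\bigl(\Coalg_{E_n}^{\ge a+nw}\bigr)\arrow[r,"{(\;)^!}"]
&\Coalg\bigl(\Coalg_{E_n}^{\ge a+(n+1)w}\bigr).
\end{tikzcd}
\]
All four functors are symmetric monoidal equivalences, the rows by
Corollary \ref{cor:one-step}, and the columns by the inductive
hypothesis.

The square commutes.
Indeed, $\Barc_n$ is a symmetric monoidal equivalence on the larger of
$\Alg_{E_n}^{\ge a}$ and $\Alg_{E_n}^{\ge a+w}$, so it identifies the
twistings between the objects of the upper row with those between the
objects of the lower row.
Among these, a twisting belongs to $\cat K$ exactly if it is initial
among those with the same algebra.
Hence $\Barc_n$ induces a symmetric monoidal functor between the
categories $\cat K$ of the two rows, compatible with the projections.

By definition, $\Barc_{n+1}$ is the upper row followed by the right
column.
By definition, Corollary \ref{cor:one-step} and the inductive
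hypothesis, $\Cobar_{n+1}$ is the inverse of the lower row followed by
the inverse of the left column.
The two are therefore inverse symmetric monoidal equivalences, which
completes the induction.

The last assertion is the case $a=1$, $w=-\omega\ge0$, which applies by
Proposition \ref{prop:metric}.
\end{proof}

\begin{remark}
For $n=1$, the symmetry of $\otimes$ served only to make the equivalence
monoidal.
The equivalence of categories itself holds, with the same proof, if $\A$
is merely monoidal.
\end{remark}

\end{document}
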